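\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\h}{\mathfrak h}
\newcommand{\eps}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\scp}[2]{\langle#1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}

\begin{document}

\title{Random translation-invariant Hamiltonians are gapped up to the frustration threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place one Haar-random projection of rank $r$ on every bond of a chain of $d$-level spins. Lemm showed that the resulting Hamiltonian is gapped with positive probability if $r<d$, and Jauslin and Lemm extended this to $r\leq d^2/4$. A gap with high probability was known only at rank one. We prove that, for complex projections and any $p<1/4$, the chain is gapped with probability at least $1-e^{-cd^2}$ whenever $r\leq pd^2$ and $d$ is large. The constant $1/4$ is the threshold at which the chain becomes frustrated. The same holds on $\mathbb Z^D$ and on trees, with $1/4$ replaced by the Shearer threshold of the lattice. For real or complex projections with $r\leq d^2/(32\Delta)$, we obtain a gap on all graphs of maximal degree $\Delta$ at once. The proof reduces the problem to a Poincar\'e inequality for random heaps of pieces, which we establish throughout the Shearer region.
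\end{abstract}

\section{Introduction}
A family of quantum many-body Hamiltonians is called gapped if the energy needed to leave the ground space stays bounded below as the system grows. A gap forces exponential decay of correlations \cite{HK} and, in several settings, an area law for the entanglement entropy \cite{AAG,H}. Deciding whether a given model is gapped is hard, and in general undecidable \cite{CPW}. Most rigorous results concern frustration-free models, whose ground states minimize every interaction term separately, such as the AKLT chain \cite{AKLT}.

It is therefore natural to ask whether a \emph{typical} Hamiltonian is gapped. Movassagh \cite{M} showed that the answer is no when the local terms are sampled independently. In the translation-invariant case the evidence points the other way. Bravyi and Gosset \cite{BG} classified qubit chains with a rank-one interaction and found them generically gapped. Lemm \cite{L} introduced the model studied here, in which a single random projection of rank $r$ on $\C^d\otimes\C^d$ acts on every bond. He proved that the chain is gapped with positive probability for $r<d$, and that the $k$-ary tree is gapped with positive probability for $r<d/k$. Jauslin and Lemm \cite{JL} extended this to $r\leq d^2/4$ on the chain. They also treated $\mathbb Z^D$ for ranks up to a constant times $d^2/D$, with an independent projection in each direction.

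Both \cite{L} and \cite{JL} wait for the projection to fall near a specially chosen commuting interaction. This event is extremely rare for large $d$, so it says little about typical samples. Hunter-Jones and Lemm \cite{HJL} singled out the high-probability statement as an open problem. They solved it for a swap-symmetric interaction of rank $r=1$, on all graphs of bounded degree. For a different ensemble, the parent Hamiltonians of random tensor network states, see \cite{LPG}.

In this paper we prove that, at large $d$, \emph{a typical complex interaction is gapped at every rank density $r/d^2$ below the frustration threshold}. The threshold is the Shearer bound, below which frustration-freeness is automatic \cite{Metal,SMLM}. For independently sampled interactions this bound is known to be tight \cite{HLSZ,ML}. We show that it is also asymptotically tight in the translation-invariant model.

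Criteria on three sites are too weak to reach the threshold, so we control subsystems of arbitrary fixed size. As $d\to\infty$, their spectra are governed by a Markov chain on heaps of pieces. The main new estimate is a volume-independent gap for this Markov chain in the whole Shearer region.

Several tools come from elsewhere. Heaps appear in the large-$d$ moment calculations of Morampudi and Laumann \cite{ML}, and norm convergence for \emph{independent} matrices on overlapping tensor factors is proved in \cite{CGH,MT}. To handle one repeated matrix, we use the Fock space method of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}, combined with an ultraproduct argument of the kind used in \cite{Da,S}. Our analysis of the Markov chain adapts spectral independence \cite{ALO} and the field dynamics and localization schemes of \cite{CFYZ,CE}.

\section{Model and main results}
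We identify a finite simple graph with its edge set $F$, and we let each edge carry an arbitrary orientation. Two edges \emph{touch} if they have a common vertex. They are \emph{adjacent} if they touch and are distinct, and \emph{disjoint} if they do not touch. We write $F_e$ for the set of edges of $F$ disjoint from $e$. A \emph{matching} is a set of pairwise disjoint edges.

Each vertex carries a copy of $\C^d$. Given a projection $P$ on $\C^d\otimes\C^d$, let $P_e$ denote $P$ acting on the ordered pair of endpoints of $e$, and set
\[
H_F=\sum_{e\in F}P_e .
\]
The gap $\gamma(H_F)$ is the smallest positive eigenvalue of $H_F$. Thus $\gamma(H_F)\geq\gamma$ is equivalent to $H_F^2\geq\gamma H_F$. We call $H_F$ frustration-free if $\ker H_F\neq\{0\}$.

\begin{defn}[Random projection model \cite{L}]\label{def:P}
The interaction $P$ is the projection onto the first $r$ columns of a Haar-random $d^2\times d^2$ matrix. This matrix is unitary in the \emph{complex model} and orthogonal in the \emph{real model}.
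\end{defn}

The threshold is defined through the polynomial
\[
Z_F(s)=\sum_{M\subset F\text{ matching}}(-s)^{|M|}.
\]
Let $p_c(F)$ be its smallest positive zero. We use two known facts.
\begin{itemize}
\item If $F$ has maximal degree at most $\Delta$, where $\Delta\geq2$, then $p_c(F)\geq\frac1{4(\Delta-1)}$ \cite{HL}.
\item If $r/d^2<p_c(F)$, then $H_F$ is frustration-free for every $P$ of rank $r$ \cite{SMLM}.
\end{itemize}

Let $\G$ be a family of finite graphs of maximal degree at most $\Delta$ which is closed under taking subgraphs and changing orientations. Its \emph{Shearer threshold} is $p_c=\inf_{F\in\G}p_c(F)$. The following is an edge version of fractional fragility \cite{Dv}.

\begin{defn}[Fragile families]\label{def:fragile}
The family $\G$ is \emph{fragile} if for every $\eps>0$ there is an $n$ with the following property. Every $F\in\G$ has a random subset $F'$ such that $\mathbb P(e\in F')\leq\eps$ for all $e\in F$, and all connected components of $F\setminus F'$ have at most $n$ edges.
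\end{defn}

We say that an event holds \emph{with overwhelming probability} for a given range of ranks if its probability is at least $1-e^{-cd^2}$ for all $d\geq d_0$ and all $r$ in that range. Here $c>0$ and $d_0$ do not depend on $d$ or $r$.

\medskip
\textit{Main results.} For $0<p<p_c$, define
\begin{equation}\label{eq:lambda}
\lambda(p)=\exp\left(4\Delta-\frac{4\Delta}{(1-\sqrt{p/p_c})^2}\right),\qquad
\gamma_*(p)=\frac{1-\sqrt p}{1+\sqrt p}\,\lambda(p).
\end{equation}

\begin{thm}[Main result]\label{thm:main}
Let $\G$ be fragile and consider the complex model.
\begin{enumerate}
\item[(i)] Let $0<p<p_c$ and $0<\gamma<\gamma_*(p)$. For $1\leq r\leq pd^2$, all the Hamiltonians $H_F$ with $F\in\G$ are frustration-free, and with overwhelming probability
\[
\inf_{F\in\G}\gamma(H_F)\geq\gamma .
\]
\item[(ii)] Let $p_c<p\leq1$. There are $K\in\G$ and $E_0>0$ such that, for $r\geq pd^2$, with overwhelming probability $H_F\geq E_0$ for every graph $F$ containing a copy of $K$.
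\end{enumerate}
\end{thm}

The constants $c$ and $d_0$ depend on $\G$, $p$ and $\gamma$, but not on the system size. Note that $\gamma_*(p)\to1$ as $p\to0$. The main examples are as follows.
\begin{itemize}
\item \emph{Chains and trees.} Let $\G$ consist of the finite subgraphs of the rooted $k$-ary tree, where $k=1$ is the chain. Removing every $n$th level of edges, with a uniformly random offset, shows that $\G$ is fragile. For a forest, $p_c(F)^{-1/2}$ is the largest adjacency eigenvalue, whose supremum over $\G$ is $2\sqrt k$. The threshold rank is therefore $d^2/4$ on the chain and $d^2/(4k)$ on the tree.
\item \emph{Hypercubic lattices.} The finite subgraphs of $\mathbb Z^D$ form a fragile family, as one sees by cutting along a randomly shifted grid. Here $p_c\geq1/(8D-4)$. The same projection acts in all directions, a case left open in \cite{JL} even for positive probability.
\end{itemize}

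At the price of a constant factor in the rank, we can drop fragility and include the real model.

\begin{thm}[Main result on general graphs]\label{thm:general}
Let $\Delta\geq2$ and consider the real or the complex model with $1\leq r\leq d^2/(32\Delta)$. With overwhelming probability, $H_F$ is frustration-free and $\gamma(H_F)\geq1/15$ for all graphs $F$ of maximal degree at most $\Delta$ simultaneously.
\end{thm}

\begin{rmk}[Boundary conditions]
A long cycle can be cut into arcs of length between $n$ and $2n$, and the cut can be rotated at random. Hence cycles and tori, together with their subgraphs, also form fragile families. In particular, Theorem \ref{thm:main}(i) holds for periodic chains for all $p<1/4$. Since all subgraphs are covered at once, both theorems also bound the local gap considered in \cite{AAG,JL}.
\end{rmk}

\section{Proof of main results}
The proof has two parts. A finite-size criterion reduces the problem to finitely many graphs $K$. On each of them we compare the random Hamiltonian with a deterministic limit, whose gap is bounded below independently of $K$. The criterion is a variant of Knabe's argument \cite{K}. We write $\{A,B\}=AB+BA$.

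\begin{thm}[Deterministic finite-size criterion]\label{thm:fs}
Let $F$ have maximal degree at most $\Delta$, and let $F'\subset F$ be random with $\mathbb P(e\in F')\leq\eps$ for all $e$. Let $0<\gamma_0\leq 1$, and suppose that $\gamma(H_K)\geq\gamma_0$ for every possible component $K$ of $F\setminus F'$. Then $\gamma(H_F)\geq\gamma_0-4\Delta\eps$.
\end{thm}

\begin{proof}
Fix $F'$ and let $K$ run over the components. The difference $H_F^2-\sum_KH_K^2$ consists of the terms $P_e$ with $e\in F'$ and the terms $\{P_e,P_f\}$ for pairs that do not lie in a common component. The latter are nonnegative when $e,f$ are disjoint. When $e,f$ are adjacent, one of them belongs to $F'$, and we use $\{P_e,P_f\}\geq-P_e-P_f$.

Each edge is adjacent to at most $2\Delta-2$ others, and a given pair meets $F'$ with probability at most $2\eps$. Using $H_K^2\geq\gamma_0H_K$ and averaging over $F'$, we get
\[
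H_F^2\geq\gamma_0(1-\eps)H_F-2\eps(2\Delta-2)H_F\geq(\gamma_0-4\Delta\eps)H_F.\qedhere
\]
\end{proof}

We next replace $P$ by a polynomial in Gaussian variables. Let $|i\rangle$, $1\leq i\leq d^2$, be the product basis of $\C^d\otimes\C^d$, and set
\begin{equation}\label{eq:W}
W=\frac1d\sum_{i=1}^{d^2}\sum_{\alpha=1}^r g_{i\alpha}\kb i\alpha,\qquad h=WW^*.
\end{equation}
The $g_{i\alpha}$ are independent standard Gaussians, real or complex according to the model. By rotation invariance, we may take $P$ to be the projection onto $\ran W$. For fixed $p<1$, small $\eps>0$ and $r\leq pd^2$, we have with overwhelming probability
\begin{equation}\label{eq:sv}
(1-\sqrt p-\eps)^2P\leq h\leq(1+\sqrt p+\eps)^2P.
\end{equation}
Indeed, for $r=\lfloor pd^2\rfloor$ the extreme singular values of the $d^2\times r$ matrix $g/d$ converge to $1\pm\sqrt p$ \cite[Chapter 5]{BS} and obey Gaussian concentration. Deleting columns only moves them inwards.

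The large-$d$ behavior of the operators $h_e$ is described by the following relations.

\begin{defn}[Limit models]\label{def:model}
Let $K$ be a graph and $q\in[0,1]$. A \emph{$q$-model} on $K$ is a family $(N_e,T_e)_{e\in K}$ of bounded operators on a Hilbert space such that
\begin{enumerate}
\item[(a)] $N_e$ is an orthogonal projection, $N_eT_e=T_e$ and $T_e^*T_e=q$;
\item[(b)] $N_eN_f=0$ if $e,f$ are adjacent;
\item[(c)] $N_e,T_e,T_e^*$ commute with $N_f,T_f,T_f^*$ if $e,f$ are disjoint.
\end{enumerate}
We set $B_e=N_e-T_e$ and $\h_e=B_e^*B_e=N_e-T_e-T_e^*+q$.
\end{defn}

In a $q$-model all the $N_e$ commute, $\|\h_e\|\leq4$, and $N_eT_f=T_e^*T_f=0$ for adjacent $e,f$. We need three facts about these models. The first two are proved in Section \ref{sec:heaps} and the third in Section \ref{sec:fock}.

\begin{prop}[Gap in the limit]\label{prop:gap}
Let $K\in\G$ and $0<p<p_c$. In every $q$-model on $K$ with $q\leq p$, the operator $\sum_e\h_e$ has no spectrum in the interval $(0,(1-p)\lambda(p))$.
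\end{prop}

A gap in the limit does not prevent the zero eigenvalue from splitting at finite $d$. The next inequality will exclude this.

\begin{prop}[Stability of the kernel]\label{prop:exact}
Let $K$ be a graph and $p<p_c(K)$. There is $\kappa=\kappa(K,p)>0$ such that, in every $q$-model on $K$ with $q\leq p$ and for all vectors $(x_e)_{e\in K}$,
\begin{equation}\label{eq:exact}
\Big\|\sum_e\h_ex_e\Big\|^2+\sum_{\{e,f\}\ \mathrm{disjoint}}\scp{x_e-x_f}{\h_e\h_f(x_e-x_f)}\geq\kappa\sum_e\scp{x_e}{\h_ex_e}.
\end{equation}
\end{prop}

\begin{prop}[Transfer to finite $d$]\label{prop:transfer}
Fix a graph $K$, a compact interval $I\subset[0,1]$ and $\eps>0$. In the real model, assume that $K$ has no two disjoint edges. Let $Q$ be a self-adjoint matrix of noncommutative polynomials such that $Q((\h_e)_{e\in K})\geq0$ in every $q$-model on $K$ with $q\in I$. Then, for $r/d^2\in I$, we have $Q((h_e)_{e\in K})\geq-\eps$ with overwhelming probability.
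\end{prop}

\begin{lm}[Gap on a fixed graph]\label{lm:fixed}
Let $K$ be as in Proposition \ref{prop:transfer} and let $p<p_c(K)$. Suppose that $\sum_e\h_e$ has no spectrum in $(0,\beta)$ in any $q$-model on $K$ with $q\leq p$. Let $\gamma_0<\beta/(1+\sqrt p)^2$. Then, for $r\leq pd^2$, we have $\gamma(H_K)\geq\gamma_0$ with overwhelming probability.
\end{lm}

\begin{proof}
Let $X=\sum_{e\in K}h_e$ and let $\eps>0$ be small. All statements below hold with overwhelming probability. Proposition \ref{prop:transfer} gives $X^2-\beta X\geq-\eps$. Hence every eigenvalue of $X$ is at most $2\eps/\beta$ or at least $\beta-2\eps/\beta$.

Inequality \eqref{eq:exact} expresses the positivity of a matrix of polynomials, which is self-adjoint once we write $\h_e\h_f=\frac12\{\h_e,\h_f\}$. It therefore holds for the $h_e$ up to an error $\eps\sum_e\|x_e\|^2$. Choose $x_e=P_e\psi$. The sum over disjoint pairs vanishes, because $h_eh_f(P_e-P_f)=0$. With \eqref{eq:sv}, we obtain for small $\eps$
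\[
X^2\geq\kappa X-\eps H_K\geq\tfrac\kappa2X .
\]
If $2\eps/\beta<\kappa/2$, all positive eigenvalues of $X$ are thus at least $\beta-2\eps/\beta$. Finally, $X$ and $H_K$ have the same kernel, and $H_K\geq(1+\sqrt p+\eps)^{-2}X$ by \eqref{eq:sv}. Taking $\eps$ small proves the lemma.
\end{proof}

\begin{proof}[Proof of the main result, Theorem \ref{thm:main}]
(i) Frustration-freeness follows from \cite{SMLM}. Choose $\gamma_0\in(\gamma,\gamma_*(p))$, put $\eps=(\gamma_0-\gamma)/(4\Delta)$, and take $n$ from Definition \ref{def:fragile}. Up to isomorphism, $\G$ contains finitely many oriented graphs $K$ with at most $n$ edges. Apply Proposition \ref{prop:gap} and Lemma \ref{lm:fixed} with $\beta=(1-p)\lambda(p)$, noting that $\beta/(1+\sqrt p)^2=\gamma_*(p)$. With overwhelming probability, $\gamma(H_K)\geq\gamma_0$ for all these $K$. On this event, Theorem \ref{thm:fs} gives $\gamma(H_F)\geq\gamma$ for every $F\in\G$.

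(ii) Among the graphs $K\in\G$ with $p_c(K)<p$, choose one with the fewest edges. By minimality, the derivative $Z_K'=-\sum_{e\in K}Z_{K_e}$ is negative at $p_c(K)$. Hence $Z_K<0$ on some compact interval $I\subset(p_c(K),p)$ of positive length.

Consider a $q$-model on $K$ with $q\in I$ and a unit vector $\psi$, and put $E=\sum_e\|B_e\psi\|^2$. For a matching $M$, write $N_M=\prod_{e\in M}N_e$ and $T_M=\prod_{e\in M}T_e$. Telescoping with (c) gives $\|N_M\psi-T_M\psi\|\leq|M|\sqrt E$, and $\|T_M\psi\|^2=q^{|M|}$. By (b),
\[
0\leq\Big\langle\psi,\prod_{e\in K}(1-N_e)\psi\Big\rangle=\sum_M(-1)^{|M|}\|N_M\psi\|^2\leq Z_K(q)+C_K\sqrt E .
\]
So $\sum_e\h_e$ is bounded below by a positive constant, uniformly over these models. By Proposition \ref{prop:transfer} and \eqref{eq:sv}, there is $E_0>0$ such that, for $r/d^2\in I$, with overwhelming probability $H_K\geq E_0$ for all orientations of $K$. Such ranks exist when $d$ is large. Increasing the rank or adding edges only increases the Hamiltonian, and the claim follows.
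\end{proof}

\section{Some estimates on heaps of pieces}\label{sec:heaps}
In this section we prove Propositions \ref{prop:gap} and \ref{prop:exact}. We begin with standard facts from \cite{CF,V}.

Let $\M$ be the monoid generated by the edges of $K$, with the relations $ef=fe$ for disjoint $e,f$. It is cancellative. Its elements are called \emph{heaps}, the letters of a heap $w$ are its \emph{pieces}, and $|w|$ is their number. A piece lies above another if it stands to the left of it and touches it. The transitive closure of this relation is a partial order. Factorizations $w=tv$ correspond bijectively to down-sets $v$ of $w$. A down-set of $w$ is determined by its number of pieces with each label. The labels of the maximal pieces form the matching $\Max(w)=\{e:w\in e\M\}$. A \emph{pyramid} is a heap with exactly one maximal piece, its \emph{apex}. The letter $\pi$ always denotes a pyramid.

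The Cartier--Foata identity states that, as formal series over $\M$,
\begin{equation}\label{eq:CF}
\Big(\sum_{M\text{ matching}}(-1)^{|M|}M\Big)^{-1}=\sum_{w\in\M}w .
\end{equation}
In particular $\sum_ws^{|w|}=1/Z_K(s)$. By Pringsheim's theorem, this series has radius of convergence $p_c(K)$. For $s<p_c(K)$ we thus have a probability measure
\[
\mu_s(w)=Z_K(s)\,s^{|w|}.
\]
We also use the following \emph{marking bijection}. A heap with one marked piece corresponds to a factorization $w=t\pi$, where $\pi$ is the down-set generated by that piece.

In the next three lemmas $K\in\G$, so that $p_c\leq p_c(K)$.

\begin{lm}[Counting pyramids]\label{lm:count}
The number of pyramids with $n$ pieces that contain a piece touching a given edge is at most $(2\Delta-1)\,n\,p_c^{-n}$.
\end{lm}

\begin{proof}
Let $c_n(f)$ be the number of pyramids with $n$ pieces and apex $f$. A product of $j$ such pyramids determines its factors. Indeed, the last factor is the down-set generated by a piece labeled $f$. These down-sets are strictly nested, so only one of them has $n$ pieces. We cancel it and repeat. There are therefore at least $c_n(f)^j$ heaps with $jn$ pieces, and letting $j\to\infty$ gives $c_n(f)\leq p_c^{-n}$.

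Now attach a commuting variable $s_e$ to each label. Let $\Phi$ be the generating function of all heaps and $Y_e$ that of the pyramids with apex $e$. The marking bijection gives $Y_e=s_e\partial_{s_e}\log\Phi$, and hence $s_f\partial_{s_f}Y_e=s_e\partial_{s_e}Y_f$. Sum over $e$ and compare the terms of degree $n$. This shows that the total number of pieces labeled $f$ in all pyramids of size $n$ equals $nc_n(f)$. At most $2\Delta-1$ labels $f$ touch a given edge.
\end{proof}

The next lemma is the key estimate. It plays the role of spectral independence.

\begin{lm}[Adding a pyramid at the bottom]\label{lm:SI}
Let $0<s<p_c$ and $\tau=\sqrt{s/p_c}$. For every bounded $u:\M\to\mathbb R$,
\[
\sum_\pi s^{|\pi|}\big(\E_{t\sim\mu_s}[u(t\pi)-u(t)]\big)^2\leq C(s)\Var_{\mu_s}u,\qquad C(s)=1+\frac{4\Delta\tau}{(1-\tau)^3}.
\]
\end{lm}

\begin{proof}
\textit{Step 1: A Gram matrix.} For a heap $v$, let $\chi_v$ be the indicator function of $\M v$. Then $\E\chi_v=s^{|v|}$, and conditionally on $\chi_v=1$ the heap is $tv$ with $t\sim\mu_s$. The left-hand side therefore equals $\sum_\pi s^{-|\pi|}\operatorname{Cov}(u,\chi_\pi)^2$. It suffices to prove $\|\Gamma\|\leq C(s)$ for the Gram matrix
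\[
\Gamma(\pi,\pi')=s^{-(|\pi|+|\pi'|)/2}\operatorname{Cov}(\chi_\pi,\chi_{\pi'}).
\]

Say that two heaps touch if some piece of one touches some piece of the other. If $\pi,\pi'$ do not touch, then $\chi_\pi\chi_{\pi'}=\chi_{\pi\pi'}$ and $\Gamma(\pi,\pi')=0$.

Call $\pi\neq\pi'$ \emph{overlapping} if they touch and are both down-sets of some heap. Touching pieces are comparable, so the intersection $\rho$ of the two down-sets is nonempty. Write $\pi=a\rho$ and $\pi'=b\rho$. The union of the two down-sets is $b\pi$. The heaps $\rho,a,b$ depend only on $\pi$ and $\pi'$, because the label counts of $\rho$ are the minima of those of $\pi$ and $\pi'$. Thus $\chi_\pi\chi_{\pi'}=\chi_{b\pi}$ has mean $s^{|a|+|b|+|\rho|}$. For all other distinct touching pairs, $\chi_\pi\chi_{\pi'}=0$.

It follows that $|\Gamma|\leq\mathrm{Id}+\Gamma_1+\Gamma_2$ entrywise, where
\begin{align*}
\Gamma_1(\pi,\pi')&=s^{(|\pi|+|\pi'|)/2}\,\mathbf 1[\pi,\pi'\text{ touch}],\\
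\Gamma_2(\pi,\pi')&=s^{(|a|+|b|)/2}\,\mathbf 1[\pi,\pi'\text{ overlap}].
\end{align*}
Both matrices are symmetric and nonnegative. By the Schur test, for any positive weight $\omega$,
\[
\|\Gamma_i\|\leq\sup_\pi\sum_{\pi'}\Gamma_i(\pi,\pi')\frac{\omega(\pi')}{\omega(\pi)}.
\]

\textit{Step 2: The matrix $\Gamma_1$.} Take $\omega(\pi)=|\pi|s^{|\pi|/2}$ and apply Lemma \ref{lm:count} to each piece of $\pi$. This gives
\[
\|\Gamma_1\|\leq\sup_\pi\frac1{|\pi|}\sum_{\pi'\text{ touching }\pi}|\pi'|s^{|\pi'|}\leq(2\Delta-1)\sum_{n\geq1}n^2\tau^{2n}\leq\frac{(2\Delta-1)\tau}{(1-\tau)^3}.
\]

\textit{Step 3: The matrix $\Gamma_2$.} Take $\omega(\pi)=p_c^{|\pi|/2}$. For an overlapping pair,
\[
\Gamma_2(\pi,\pi')\frac{\omega(\pi')}{\omega(\pi)}=\tau^{|a|}(\tau p_c)^{|b|}.
\]
Fix $\pi$ and list its pieces as $x_1,x_2,\ldots$ so that each piece precedes all pieces below it. Given $\pi'$, let $x_j$ be the first piece in the list that belongs to $\rho$. Then $|a|\geq j-1$, and $x_j$ is maximal in $\rho$.

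If $b$ is empty, then $\pi'=\rho$ is the down-set generated by $x_j$, and $j\geq2$. These terms contribute at most $\sum_{j\geq2}\tau^{j-1}$.

If $b$ is nonempty, it is an up-set of $\pi'$ containing the apex, so it is itself a pyramid. It determines $\pi'$, which is the down-set generated by the apex of $b$ in $b\pi$. Moreover, $x_j$ is not the apex of $\pi'$, so some piece of $\pi'$ lies above $x_j$ and touches it. This piece belongs to $b$, since $x_j$ is maximal in $\rho$. Thus $b$ touches $x_j$, and Lemma \ref{lm:count} applies to the sum over $b$. Altogether,
\[
\|\Gamma_2\|\leq\frac\tau{1-\tau}+\sum_{j\geq1}\tau^{j-1}(2\Delta-1)\sum_{n\geq1}n\tau^n\leq\frac{2\Delta\tau}{(1-\tau)^3}.
\]
Adding the bounds proves the lemma.
\end{proof}

\begin{lm}[Poincar\'e inequality for heaps]\label{lm:poincare}
Let $0<q<p_c$. For all $u\in L^2(\mu_q)$,
\[
\lambda(q)\Var_{\mu_q}u\leq\mathcal E(u):=q\sum_{e\in K}\E_{w\sim\mu_q}|u(ew)-u(w)|^2 .
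\]
\end{lm}

\begin{proof}
Since $\mu_q(ew)=q\mu_q(w)$, both sides are continuous on $L^2(\mu_q)$. We may therefore take $u$ real and bounded.

Regard measures as elements of the convolution algebra $\ell^1(\M)$. By \eqref{eq:CF}, $\mu_s$ is invertible there. For $0\leq s\leq q$, put $\nu_s=\mu_s^{-1}\mu_q$. A heap $v$ factors as $Mw$ exactly when $M\subset\Max(v)$, so
\[
\nu_s(v)=\frac{Z_K(q)}{Z_K(s)}\,q^{|v|}\Big(1-\frac sq\Big)^{|\Max(v)|}\geq0 .
\]
Hence $\nu_s$ is a probability measure, and $tv\sim\mu_q$ when $t\sim\mu_s$ and $v\sim\nu_s$ are independent. Both measures are differentiable in $s$ in the $\ell^1$ norm. The marking bijection and conservation of total mass give
\[
s\partial_s\mu_s=\mu_sA_s,\qquad s\partial_s\nu_s=-A_s\nu_s,\qquad\text{where }A_s=\sum_\pi s^{|\pi|}(\pi-1).
\]

Let $u_s(v)=\E_{t\sim\mu_s}u(tv)$ and
\[
V(s)=\E_{v\sim\nu_s}\Var_{t\sim\mu_s}u(tv)=\E_{\mu_q}u^2-\E_{\nu_s}u_s^2 .
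\]
We have $s\partial_su_s(v)=\sum_\pi s^{|\pi|}(u_s(\pi v)-u_s(v))$, and therefore
\begin{align*}
sV'(s)&=\E_{v\sim\nu_s}\sum_\pi s^{|\pi|}\Big(u_s(\pi v)^2-u_s(v)^2-2u_s(v)\big(u_s(\pi v)-u_s(v)\big)\Big)\\
&=\E_{v\sim\nu_s}\sum_\pi s^{|\pi|}\big(u_s(\pi v)-u_s(v)\big)^2\leq C(s)V(s).
\end{align*}
The last step is Lemma \ref{lm:SI} for the function $t\mapsto u(tv)$.

At $s=q$, the measure $\nu_s$ is concentrated on the empty heap, so $V(q)=\Var_{\mu_q}u$. As $s\to0$, we have $\mu_s=1+s\sum_e(e-1)+O(s^2)$ and $\nu_s\to\mu_q$, so $V(s)/s\to\mathcal E(u)/q$. Gr\"onwall's inequality for $V(s)/s$ now yields
\[
\Var_{\mu_q}u\leq\exp\Big(\int_0^q\frac{C(s)-1}s\,\mathrm ds\Big)\mathcal E(u).
\]
The integral equals $8\Delta\int_0^{\sqrt{q/p_c}}(1-\tau)^{-3}\,\mathrm d\tau=-\log\lambda(q)$.
\end{proof}

To apply this inequality, we decompose an arbitrary $q$-model into copies of $\ell^2(\M)$. This is a Wold-type argument, related to the uniqueness theorem of \cite{CL}.

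\begin{proof}[Proof of Proposition \ref{prop:gap}]
If $q=0$, then $\sum_e\h_e=\sum_eN_e$ has integer spectrum and we are done. Let $q>0$.

\textit{Step 1: Adding a grading.} Let $U_e$ be the unilateral shift in the coordinate $e$ on $\ell^2(\mathbb N_0^K)$. Then $(N_e\otimes1,T_e\otimes U_e)$ is again a $q$-model. If $\zeta_n$ is the normalized indicator of $\{1,\ldots,n\}^K$, then $(U_e-1)\zeta_n\to0$ and $(U_e^*-1)\zeta_n\to0$. Tensoring approximate eigenvectors with $\zeta_n$ shows that the spectrum of $\sum_e\h_e$ is contained in that of the new model. We may thus assume that the Hilbert space is graded by $\mathbb N_0$, that $N_e$ preserves the degree, and that $T_e$ raises it by one.

\textit{Step 2: Decomposition.} The operators $S_e=T_e/\sqrt q$ are isometries. By (c), their product $S_w$ along a heap $w$ is well defined. The projections $N_e$ and $S_fS_f^*$ all commute with each other and preserve the degree. Hence $\mathcal W=\bigcap_e\ker S_e^*$ has an orthonormal basis of joint eigenvectors $\xi$ of the $N_e$. By (b), the set $M=\{e:N_e\xi=\xi\}$ is a matching.

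To apply $S_e^*$ or $N_e$ to $S_w\xi$, move it to the right until it meets a letter touching $e$ or reaches $\xi$. This gives
\[
S_e^*S_w\xi=\begin{cases}S_{w'}\xi&\text{if }w=ew',\\0&\text{if }w\notin e\M,\end{cases}\qquad N_eS_w\xi=\mathbf 1[e\in\Max(wM)]\,S_w\xi .
\]
The first formula shows that the vectors $S_w\xi$ are orthonormal. They span the space by induction on the degree, because a homogeneous vector is the sum of a vector in $\mathcal W$ and vectors $S_e\psi_e$ with $\psi_e$ of lower degree. The model is therefore a direct sum over $\xi$ of the reducing subspaces spanned by $(S_w\xi)_{w\in\M}$.

\textit{Step 3: The gap in each summand.} Write a vector in such a subspace as
\[
\psi=\sum_w\sqrt{\mu_q(wM)}\,u(wM)\,S_w\xi,
\]
and extend $u$ by zero outside $\M M$. The formulas in Step 2 give
\[
\|\psi\|^2=\E_{\mu_q}|u|^2,\qquad\|B_e\psi\|^2=\sum_{v\in\M}\mu_q(ev)|u(ev)-u(v)|^2 .
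\]
Thus $\scp\psi{\sum_e\h_e\psi}=\mathcal E(u)$. If $M$ is empty, the constants lie in the kernel, and Lemma \ref{lm:poincare} bounds the operator below by $\lambda(q)$ on their orthogonal complement. If $M$ is nonempty, $u$ is supported on a set of measure $q^{|M|}\leq q$. The Cauchy--Schwarz inequality then gives $\Var u\geq(1-q)\E|u|^2$, so the operator is at least $(1-q)\lambda(q)$. Since $\lambda$ is decreasing, the proposition follows.
\end{proof}

Proposition \ref{prop:exact} expresses the exactness of a Koszul-type complex. We prove it by conjugating the $B_e$ to the commuting projections $N_e$.

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Here $C$ denotes constants that depend only on $K$ and $p$.

\textit{Step 1: The conjugation.} For $F\subset K$, let $R_F=\sum_M(-1)^{|M|}T_M$, where $M$ runs over the matchings in $F$. If $w\neq w'$ are heaps with the same label counts, then $T_w^*T_{w'}=0$. To see this, move each $T_e^*$ to the right until it meets a letter touching $e$. Either it cancels an $e$, or the product vanishes. If all letters cancel, then $w=w'$.

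Heaps of size $n$ have at most $(n+1)^{|K|}$ different label counts. Summing over heaps with labels in $F$, we find
\[
\Big\|\sum_{|w|=n}T_w\Big\|\leq(n+1)^{|K|}\big(p^n\,\#\{w\in\M:|w|=n\}\big)^{1/2}.
\]
This is summable in $n$, because $p<p_c(K)$. By \eqref{eq:CF}, $R_F$ is invertible, and $\|R_F\|,\|R_F^{-1}\|\leq C$. Moreover, $N_eT_M=0$ whenever $M$ contains an edge adjacent to $e$. Hence
\begin{equation}\label{eq:conj}
N_eR_F=R_{F_e}B_e\qquad\text{for }e\in F.
\end{equation}

\textit{Step 2: The inequality.} Put $y_e=B_ex_e\in\ran N_e$, and set
\[
\|y\|^2=\sum_e\|y_e\|^2,\quad\sigma=\Big\|\sum_eB_e^*y_e\Big\|,\quad\eta^2=\sum_{\{e,f\}\text{ disjoint}}\|B_ey_f-B_fy_e\|^2 .
\]
Then \eqref{eq:exact} reads $\sigma^2+\eta^2\geq\kappa\|y\|^2$.

Let $z_e=R_{K_e}y_e\in\ran N_e$ and $N=\sum_eN_e$. The operator $N$ is at least $1$ on $(\ker N)^\perp$, which contains every $\ran N_e$. We can therefore define $\phi=N^{-1}\sum_fz_f$. By (b) and \eqref{eq:conj},
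\[
N(N_e\phi-z_e)=\sum_{f\in K_e}(N_ez_f-N_fz_e)=\sum_{f\in K_e}R_{K_e\cap K_f}(B_ey_f-B_fy_e).
\]
Thus $\|N_e\phi-z_e\|\leq C\eta$. The vector $\psi=R_K^{-1}\phi$ satisfies $\|\psi\|\leq C\|y\|$, and \eqref{eq:conj} gives $B_e\psi-y_e=R_{K_e}^{-1}(N_e\phi-z_e)$. Consequently
\[
\|y\|^2=\Big\langle\sum_eB_e^*y_e,\psi\Big\rangle+\sum_e\scp{y_e}{y_e-B_e\psi}\leq C\|y\|(\sigma+\eta),
\]
which proves the claim.
\end{proof}

\section{Some estimates in Fock space}\label{sec:fock}
In this section we prove Proposition \ref{prop:transfer}. As in \cite{BKNPW}, we represent the Gaussian variables on bosonic Fock space, where moments of order $(\log d)^2$ only involve states with few particles. We show that on these states the relations of Definition \ref{def:model} hold up to errors that are small in norm.

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
\textit{Step 1: Creation and annihilation parts.} Write $g_{i\alpha}=a_{i\alpha}^*+b_{i\alpha}$. In the complex model, $a$ and $b$ are the annihilation operators of two independent species of bosons. In the real model, $b=a$. In both cases, the Gaussian expectation of a polynomial equals its expectation in the vacuum $\Omega$. Then $W_e=L_e+J_e^*$, where
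\[
L_e=\frac1d\sum_{i,\alpha}\kb i\alpha_e\,a_{i\alpha}^*,\qquad J_e=\frac1d\sum_{i,\alpha}\kb\alpha i_e\,b_{i\alpha}^* .
\]
With $N_e=L_eL_e^*$ and $T_e=-L_eJ_e$, we have
\begin{equation}\label{eq:hfock}
h_e=N_e-T_e-T_e^*+J_e^*J_e .
\end{equation}

\textit{Step 2: Approximate relations.} Let $\Pi=\sum_{\alpha\leq r}\kb\alpha\alpha$, so that $L_e\Pi_e=L_e$ and $\Pi_eJ_e=J_e$. The canonical commutation relations give
\begin{align*}
L_e^*L_e&=\Pi_e+\frac1{d^2}\sum_{i,\alpha,\beta}\kb\alpha\beta_e\,a_{i\beta}^*a_{i\alpha},\\
J_e^*J_e&=\frac r{d^2}+\frac1{d^2}\sum_{i,j,\alpha}\kb ij_e\,b_{j\alpha}^*b_{i\alpha}.
\end{align*}
View the $n$-particle space as a subspace of an $n$-fold tensor power. There, each of the two sums is a sum of $n$ contractions, which swap the state of the bond $e$ with one label of one particle. Writing $\|\cdot\|_n$ for the norm on states with at most $n$ particles, we obtain
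\begin{equation}\label{eq:rel1}
\|L_e^*L_e-\Pi_e\|_n\leq\frac n{d^2},\qquad\Big\|J_e^*J_e-\frac r{d^2}\Big\|_n\leq\frac n{d^2}.
\end{equation}

In the same picture,
\[
N_e=\frac1{d^2}\sum_{i,j,\alpha}\kb ij_e\,a_{i\alpha}^*a_{j\alpha}=\sum_{k=1}^n\Psi_{e,k}.
\]
The label $i$ of a particle consists of two qudits. For $e=(x,y)$, the projection $\Psi_{e,k}$ requires that particle $k$ be of species $a$, that its first qudit be maximally entangled with the site $x$, and that its second qudit be maximally entangled with $y$.

Two projections onto maximally entangled pairs that share exactly one qudit have a product of norm $1/d$. If $e,f$ are adjacent, then $\Psi_{e,k}$ and $\Psi_{f,l}$ always contain such a pair of factors. For $k\neq l$, the common site of $e$ and $f$ is paired with two different particles. For $k=l$, some qudit of the particle is paired with two different sites, because $e\neq f$. Hence
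\begin{equation}\label{eq:rel2}
\|N_eN_f\|_n\leq\frac{n^2}d\qquad\text{for adjacent }e,f.
\end{equation}

Now let $e,f$ be disjoint. By assumption we are then in the complex model. The operators $L_e,J_e,L_e^*,J_e^*$ commute with $L_f,J_f,L_f^*,J_f^*$, apart from the following commutators and their adjoints:
\begin{equation}\label{eq:rel3}
[L_e^*,L_f]=\frac1{d^2}\sum_{i,\alpha}\kb\alpha i_e\,\kb i\alpha_f,\qquad[J_e^*,J_f]=\frac1{d^2}\sum_{i,\alpha}\kb i\alpha_e\,\kb\alpha i_f .
\end{equation}
Each sum is the swap of the two bonds times a projection, so both commutators have norm $d^{-2}$.

\textit{Step 3: Passing to the limit.} Since $\|\h_e\|\leq4$, there is a constant $\Lambda>0$ that bounds $\|Q(\h)\|$ in all models. Put $A=\Lambda-Q$. By assumption, $\|A(\h)\|\leq\Lambda$ in every $q$-model with $q\in I$. Let $m=\lceil(\log d)^2\rceil$ and $n_d=2m\deg Q$. We claim that the Fock space operator $A(h)$ satisfies
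\begin{equation}\label{eq:cutoff}
\|A(h)\|_{n_d}\leq\Lambda+o(1)\qquad\text{as }d\to\infty,\text{ uniformly for }r/d^2\in I.
\end{equation}

Suppose not. Then there are $\delta>0$, a sequence $d\to\infty$ with $r/d^2\to q\in I$, and unit vectors $\xi_d$ with at most $n_d$ particles such that $\|A(h)\xi_d\|\geq\Lambda+\delta$. Fix a free ultrafilter on this sequence. Consider the bounded sequences of vectors $(\psi_d)$ with at most $n_d+j$ particles, for some $j$ independent of $d$. Equip them with the limit of the inner products along the ultrafilter, divide by the null vectors, and complete.

By \eqref{eq:rel1}, the operators $L_e,J_e,\Pi_e$ and their adjoints induce bounded operators on this Hilbert space, and adjoints are preserved. Since $n_d^2/d\to0$, the errors in \eqref{eq:rel1}--\eqref{eq:rel3} vanish. In particular $L_e^*L_e=\Pi_e$ and $J_e^*J_e=q$, which give property (a) of Definition \ref{def:model}. Properties (b) and (c) follow from \eqref{eq:rel2} and \eqref{eq:rel3}. We have constructed a $q$-model, in which $h_e$ induces $\h_e$ by \eqref{eq:hfock}. The vector $(\xi_d)$ contradicts $\|A(\h)\|\leq\Lambda$. This proves \eqref{eq:cutoff}.

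\textit{Step 4: Moments and concentration.} Each $h_e$ creates at most two particles. Let $\xi$ run over an orthonormal basis of the space on which the random matrix $A(h)$ acts. This space has dimension at most $Cd^{2|K|}$. By \eqref{eq:cutoff},
\[
\E\operatorname{Tr}A(h)^{2m}=\sum_\xi\|A(h)^m(\xi\otimes\Omega)\|^2\leq Cd^{2|K|}(\Lambda+o(1))^{2m}.
\]
Since $m/\log d\to\infty$, Markov's inequality gives $\mathbb P(\|A(h)\|>\Lambda+\eps/2)\to0$, uniformly in $r$.

The event $\|W\|\leq3$ has overwhelming probability. On it, $\|A(h)\|$ is a Lipschitz function of $g$ for the Euclidean norm, with constant $C/d$. Extend this function to all $g$ with the same Lipschitz constant. For large $d$, the median of the extension is at most $\Lambda+\eps/2$. By Gaussian concentration, $\|A(h)\|\leq\Lambda+\eps$ with overwhelming probability. This implies $Q(h)\geq-\eps$.
\end{proof}

\section{Extension to general graphs}
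In this section we prove Theorem \ref{thm:general}. We replace Theorem \ref{thm:fs} by the star criterion of Mittal and Hunter-Jones \cite{MHJ}; see also \cite{HJL}. A star has no two disjoint edges, so Lemma \ref{lm:fixed} applies to it in the real model as well.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $p=1/(32\Delta)$. Frustration-freeness follows from \cite{HL,SMLM}. Let $K$ be a star with $j\leq\Delta$ edges, so that $p_c(K)=1/j>p$. In a $q$-model on $K$ with $q\leq p$, put $N=\sum_eN_e$ and $T=\sum_eT_e$. Then $N$ is a projection, $NT=T$ and $T^*T=jq$. Hence
\[
\sum_e\h_e=(N-T)^*(N-T).
\]
The operator $(N-T)^*$ vanishes on $\ker N$ and is bounded below by $1-\sqrt{jq}$ on $\ran N$. So $\sum_e\h_e$ has no spectrum in $(0,\beta)$, where $\beta=(1-32^{-1/2})^2$. Since $\sqrt p\leq1/8$,
\[
\frac\beta{(1+\sqrt p)^2}\geq\frac{64}{81}\big(1-32^{-1/2}\big)^2>0.535>\frac8{15}.
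\]
By Lemma \ref{lm:fixed}, with overwhelming probability every oriented star with at most $\Delta$ edges has gap at least $8/15$.

Now let $F$ have maximal degree at most $\Delta$. For a vertex $x$, let $H_x=\sum_{e\ni x}P_e$. Every edge lies in two of these stars, and every adjacent pair lies in exactly one. Dropping the nonnegative terms from disjoint pairs, we conclude that
\[
H_F^2\geq\sum_xH_x^2-H_F\geq\Big(2\cdot\frac8{15}-1\Big)H_F=\frac1{15}H_F.\qedhere
\]
\end{proof}

\textit{Conclusions.} For a complex Haar-random interaction at large local dimension, there are two regimes on chains, trees and hypercubic lattices. Below the Shearer threshold the Hamiltonian is frustration-free and typically gapped. Above it, the Hamiltonian is typically frustrated. One series governs both statements: the generating function $1/Z_K(s)$ of heaps. Its convergence guarantees frustration-freeness, and by Lemma \ref{lm:poincare}, convergence with a uniform margin also yields a gap.

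Some questions remain. Our results require $d$ to be large and give no explicit $d_0$, so they complement the fixed-$d$ statements of \cite{L,JL,HJL}. In particular, we do not know whether the gap holds almost surely at fixed $d$. The bound \eqref{eq:lambda} is probably far from optimal near $p_c$. Finally, for the real model and for expander graphs we reach the threshold only up to a constant factor. In the real model the obstacle is the commutator $[L_e^*,J_f]$ for disjoint edges, which has norm $\sqrt r/d$ and survives in the limit.

\begin{thebibliography}{99}
\bibitem{AKLT} I.~Affleck, T.~Kennedy, E.~H.~Lieb and H.~Tasaki, \emph{Valence bond ground states in isotropic quantum antiferromagnets}, Comm. Math. Phys. \textbf{115} (1988), 477.
\bibitem{ALO} N.~Anari, K.~Liu and S.~Oveis Gharan, \emph{Spectral independence in high-dimensional expanders and applications to the hardcore model}, FOCS 2020.
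\bibitem{AAG} A.~Anshu, I.~Arad and D.~Gosset, \emph{An area law for 2D frustration-free spin systems}, STOC 2022.
\bibitem{BS} Z.~Bai and J.~W.~Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed., Springer, 2010.
\bibitem{BKNPW} A.~S.~Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang, \emph{Matrix concentration and equivalent operators on Fock spaces}, arXiv:2610.01982.
\bibitem{BG} S.~Bravyi and D.~Gosset, \emph{Gapped and gapless phases of frustration-free spin-1/2 chains}, J. Math. Phys. \textbf{56} (2015), 061902.
\bibitem{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.
\bibitem{CGH} C.-F.~Chen, J.~Garza-Vargas and R.~van Handel, \emph{A new approach to strong convergence II. The classical ensembles}, arXiv:2412.00593.
\bibitem{CFYZ} X.~Chen, W.~Feng, Y.~Yin and X.~Zhang, \emph{Rapid mixing of Glauber dynamics via spectral independence for all degrees}, FOCS 2021.
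\bibitem{CE} Y.~Chen and R.~Eldan, \emph{Localization schemes: a framework for proving mixing bounds for Markov chains}, FOCS 2022.
\bibitem{CL} J.~Crisp and M.~Laca, \emph{On the Toeplitz algebras of right-angled and finite-type Artin groups}, J. Aust. Math. Soc. \textbf{72} (2002), 223.
\bibitem{CPW} T.~Cubitt, D.~P\'erez-Garc\'ia and M.~Wolf, \emph{Undecidability of the spectral gap}, Nature \textbf{528} (2015), 207.
\bibitem{Da} E.~Davis, \emph{Finite-order independence: stability, lifting, and strong convergence}, arXiv:2611.41877.
\bibitem{Dv} Z.~Dvo\v r\'ak, \emph{Sublinear separators, fragility and subexponential expansion}, European J. Combin. \textbf{52} (2016), 103.
\bibitem{H} M.~B.~Hastings, \emph{An area law for one-dimensional quantum systems}, J. Stat. Mech. (2007), P08024.
\bibitem{HK} M.~B.~Hastings and T.~Koma, \emph{Spectral gap and exponential decay of correlations}, Comm. Math. Phys. \textbf{265} (2006), 781.
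\bibitem{HLSZ} K.~He, Q.~Li, X.~Sun and J.~Zhang, \emph{Quantum Lov\'asz local lemma: Shearer's bound is tight}, STOC 2019; arXiv:1804.07055.
\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. \textbf{25} (1972), 190.
\bibitem{HJL} N.~Hunter-Jones and M.~Lemm, \emph{Two classes of quantum spin systems that are gapped on any bounded-degree graph}, arXiv:2509.22438.
\bibitem{JL} I.~Jauslin and M.~Lemm, \emph{Random translation-invariant Hamiltonians and their spectral gaps}, Quantum \textbf{6} (2022), 790.
\bibitem{K} S.~Knabe, \emph{Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets}, J. Stat. Phys. \textbf{52} (1988), 627.
\bibitem{LPG} C.~Lancien and D.~P\'erez-Garc\'ia, \emph{Correlation length in random MPS and PEPS}, Ann. Henri Poincar\'e \textbf{23} (2022), 141.
\bibitem{L} M.~Lemm, \emph{Gaplessness is not generic for translation-invariant spin chains}, Phys. Rev. B \textbf{100} (2019), 035113; arXiv:1903.00108.
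\bibitem{MT} M.~Magee and J.~Thomas, \emph{Strongly convergent unitary representations of right-angled Artin groups}, arXiv:2308.00863.
\bibitem{MHJ} S.~Mittal and N.~Hunter-Jones, \emph{Local random quantum circuits form approximate designs on arbitrary architectures}, arXiv:2310.19355.
\bibitem{ML} S.~C.~Morampudi and C.~R.~Laumann, \emph{Many-body systems with random spatially local interactions}, Phys. Rev. B \textbf{100} (2019), 245152.
\bibitem{M} R.~Movassagh, \emph{Generic local Hamiltonians are gapless}, Phys. Rev. Lett. \textbf{119} (2017), 220504.
\bibitem{Metal} R.~Movassagh, E.~Farhi, J.~Goldstone, D.~Nagaj, T.~J.~Osborne and P.~W.~Shor, \emph{Unfrustrated qudit chains and their ground states}, Phys. Rev. A \textbf{82} (2010), 012318.
\bibitem{SMLM} O.~Sattath, S.~C.~Morampudi, C.~R.~Laumann and R.~Moessner, \emph{When a local Hamiltonian must be frustration-free}, Proc. Natl. Acad. Sci. USA \textbf{113} (2016), 6433.
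\bibitem{S} D.~Shlyakhtenko, \emph{Failure of strong convergence of matrices with fermionic entries}, arXiv:2606.28648.
\bibitem{V} G.~X.~Viennot, \emph{Heaps of pieces, I: basic definitions and combinatorial lemmas}, in Lecture Notes in Math. 1234, Springer, 1986.
\end{thebibliography}

\end{document}
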